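# Murnaghan-type representations and the classification of thin modules for the shifted elliptic Hall algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bechtloff Weising constructed, for each partition $\lambda$, a module $\widetilde W_\lambda$ for the positive elliptic Hall algebra on which the Macdonald operator has simple spectrum. We place these modules in a family indexed by lozenge tilings of regions with holes. We prove that this family yields every irreducible module with simple spectrum for the full elliptic Hall algebra and for each of its shifts. We also determine all extensions of $\widetilde W_\lambda$ to these algebras. The least possible shift is the number of distinct parts of $\lambda$, and the extension at that shift is irreducible.

## 1. Introduction

### 1.1. Known results

The main theorem of [BW1] constructs graded modules $\widetilde W_\lambda$ for the positive elliptic Hall algebra $\mathcal E^+$. Each has a basis of generalized Macdonald functions $\mathfrak P_T$ with distinct eigenvalues for the Macdonald operator $\Delta$. The full version [BW2] proves that the modules are cyclic and pairwise non-isomorphic, and that their $e_1$-Pieri coefficients are nonzero. Both papers leave open the relation to the Fock and MacMahon modules of [FFJMM, FJMM]. A remark at the end of [BW1, §4] announces, without proof, that every $\widetilde W_\lambda$ extends to the full elliptic Hall algebra.

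Other modules with simple spectrum, called *thin* modules, have been constructed from subcrystals [GLY, NW] and from weighted posets [GGS]. The strongest classification I know is that of Freitas and Mukhin [FM]. They classify the irreducible thin *locally finite* modules of unshifted quantum toroidal $\mathfrak{gl}_n$. They treat $n\ge3$ and note that $n=1,2$ need minor adjustments. Without local finiteness, or with a shift, they construct a family of thin modules and conjecture that it contains all totally prime ones. They leave open the parametrization of all irreducible thin modules.

We solve this parametrization problem for $\mathfrak{gl}_1$ with generic parameters, and determine the place of $\widetilde W_\lambda$ in it.

### 1.2. The algebras

Let $K$ be algebraically closed of characteristic $0$. Let $q_1,q_2\in K^\times$ be multiplicatively independent, and put $q_3=(q_1q_2)^{-1}$. Set
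$$G(z,w)=\prod_{i=1}^3(z-q_iw),\qquad \omega(z,w)=\frac{G(w,z)}{w-z},\qquad g(z,w)=\frac{\omega(z,w)}{\omega(w,z)}=\prod_{i=1}^3\frac{z-q_i^{-1}w}{z-q_iw}.$$
Also set $\beta_\ell=\sum_i(q_i^\ell-q_i^{-\ell})$, which is nonzero for $\ell\neq0$, and $\delta(z)=\sum_{n\in\mathbb Z}z^n$.

For $s\in\mathbb Z$, the *shifted elliptic Hall algebra* $U_s$ has generators $e_n,f_n$ ($n\in\mathbb Z$), commuting generators $h_\ell$ ($\ell\ne0$), and invertible central generators $\kappa_\pm$. Put $e(z)=\sum e_nz^{-n}$, $f(z)=\sum f_nz^{-n}$, and
$$\psi^+(z)=\kappa_+z^s\exp\sum_{\ell>0}\frac{\beta_\ell h_\ell}{\ell}z^{-\ell},\qquad \psi^-(z)=\kappa_-\exp\sum_{\ell>0}\frac{\beta_{-\ell}h_{-\ell}}{\ell}z^{\ell}.$$
The relations are

- **(R1)** $[h_\ell,e_n]=e_{n+\ell}$ and $[h_\ell,f_n]=-f_{n+\ell}$;
- **(R2)** $G(z,w)e(z)e(w)=-G(w,z)e(w)e(z)$;
- **(R3)** $\operatorname{Sym}_{z_1,z_2,z_3}z_2z_3^{-1}[e(z_1),[e(z_2),e(z_3)]]=0$;
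- **(R4)** $[e(z),f(w)]=\delta(z/w)(\psi^+(z)-\psi^-(z))$;

together with (R2) and (R3) for $f$, with all products reversed.

By Schiffmann's theorem [S], $U_0$ is the elliptic Hall algebra, or quantum toroidal $\mathfrak{gl}_1$. Here the $P_{0,\ell}$ commute and the remaining central charge is arbitrary. The algebra $\mathcal E^+$ is presented by the $e_n,h_\ell$ and the relations among them. The elements $P_{1,n}$ and $P_{0,\ell}$ are nonzero multiples of $e_n$ and $h_\ell$, so $h_1$ is the Macdonald element.

A *weight vector* is a joint eigenvector of the $h_\ell$ and $\kappa_\pm$. A module is *thin* if it has a basis of weight vectors with distinct weights. A *lowest weight module* is generated by a weight vector killed by all $f_n$.

An *extension* of an $\mathcal E^+$-module to $U_s$ is a $U_s$-structure with the same $e_n$, and the same $h_\ell$ up to additive constants. Such constants are already needed for $\widetilde W_\varnothing$.

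### 1.3. Terrains

Call the elements of $K^\times$ *sites*, and draw arrows $x\to q_ix$. This graph is a disjoint union of triangular lattices, and every triangle is a cycle of arrows. The neighbours of $x$ form a hexagon $\operatorname{hex}(x)$ in which the *inputs* $q_i^{-1}x$ alternate with the *outputs* $q_ix$. Two sites are *far* if they are neither equal nor adjacent.

For finitely supported $A:K^\times\to\mathbb Z$, write $A\pm x$ for $A\pm\mathbf 1_{\{x\}}$, and put
$$\partial A(x)=\sum_i\big(A(q_i^{-1}x)-A(q_ix)\big).$$

Let $S$ be a set of sites, and *mark* some of the arrows that meet $S$. Let $\rho$ be the indicator function of the marked arrows. A *state* is a finitely supported $A:K^\times\to\mathbb Z$, zero outside $S$, such that
$$\rho_A(y\to x):=\rho(y\to x)+A(y)-A(x)\in\{0,1\}$$
for every arrow. For an arrow $y\to x$ meeting $S$, write $y\prec x$ if it is unmarked and $x\prec y$ if it is marked. The state condition says that $A(y)-A(x)\in\{0,1\}$ whenever $y\prec x$.

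**Definition.** The pair $\mathcal T=(S,\rho)$ is a *terrain* if:

- **(T1)** every triangle meeting $S$ has exactly one marked arrow;
- **(T2)** $\prec$ has no directed cycle;
- **(T3)** for every $x\in S$, some state is nonzero at $x$.

By (T1), the marked arrows are the short diagonals of a lozenge tiling. A site $x$ is *addable* at a state $A$ if $A+x$ is a state, and *removable* if $A-x$ is a state. The pairs $(S,\rho_A)$ are called *equivalent* to $\mathcal T$. Put
$$d(x)=\mathbf 1_S(x)-\max_A\partial A(x),$$
where $A$ runs over states. Lemmas 1 and 2 give local formulas for $d$. We say that $\mathcal T$ has *finite type* if $d$ has finite support, and then put
$$\psi_{\mathcal T}(z)=\prod_x(z-x)^{-d(x)},\qquad \sigma(\mathcal T)=-\sum_xd(x).$$

A terrain is *grounded* if:

- **(G1)** $y\prec x$ for all adjacent $y\in S$, $x\notin S$;
- **(G2)** there is no infinite sequence $x_1\succ x_2\succ\cdots$;
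- **(G3)** no site of $S$ is preceded by all six of its neighbours.

### 1.4. Results

**Theorem A.** Let $\mathcal T$ be a terrain of finite type. Let $M_{\mathcal T}$ have a basis $v_A$ indexed by its states, with $\deg v_A=\sum_xA(x)$. The formulas
$$h_\ell v_A=\sum_xA(x)x^\ell\,v_A,\qquad e_nv_A=\sum_{x\text{ addable}}x^n\prod_{y\text{ far from }x}\omega(x,y)^{A(y)}\;v_{A+x}\tag{1}$$
define a graded $\mathcal E^+$-module on which the $h_\ell$ have simple joint spectrum.

Its extensions to $U_s$ correspond bijectively to the polynomials $p\in K[z]$ with $p(0)\ne0$ and $\deg p=s-\sigma(\mathcal T)$. In the extension $M(\mathcal T,p)$, the currents $\psi^\pm$ act on $v_0$ by the expansions of $p\psi_{\mathcal T}$ at $\infty$ and $0$. This extension is irreducible if and only if $p$ has no zero in $S$.

**Theorem B (classification).**

1. Every irreducible thin $U_s$-module is isomorphic to some $M(\mathcal T,p)$. The polynomial $p$ and the equivalence class of $\mathcal T$ form a complete isomorphism invariant.
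2. Every irreducible lowest weight $U_s$-module on which $h_1$ is diagonalizable is isomorphic to $M(\mathcal T,p)$ for a unique grounded $\mathcal T$ and a unique $p$. In particular, it is thin.

For the next theorem, take $K\supset\mathbb Q(q,t)$ and $(q_1,q_2)=(q,t)$, and extend scalars to $K$.

**Theorem C.** Let $J$ be the set of distinct parts of $\lambda$. Up to additive constants in the $h_\ell$, we have $\widetilde W_\lambda\cong M_{\mathcal T_\lambda}$ for a grounded terrain $\mathcal T_\lambda$. The $\mathfrak P_T$ correspond to multiples of the $v_A$, and
$$\psi_{\mathcal T_\lambda}(z)=\prod_{j\in J\cup\{0\}}\frac{z-q^{-1}t^{\,j-1-\lambda'_{j+1}}}{z-q^{\lambda'_{j+1}}t^j}\ \prod_{j\in J}\big(z-q^{\lambda'_j}t^j\big).\tag{2}$$
Consequently $\widetilde W_\lambda$ extends to $U_s$ if and only if $s\ge|J|$. For $s=|J|$ the extension is irreducible, and is unique up to a common rescaling of $f$ and $\psi^\pm$.

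In particular, the extension to the unshifted algebra announced in [BW1] exists only for $\lambda=\varnothing$. Section 6 also realizes $\widetilde W_\lambda$ as an $\mathcal E^+$-quotient of a MacMahon module. Section 7 gives thin modules of the unshifted algebra whose terrains are Penrose staircases and do not lift to $\mathbb Z^3$.

Several tools are borrowed. The lattice of states is of the kind studied by Propp [P]. The exchange relation in Section 3 and its uniqueness up to rescaling appear in other forms in [GGS, FM]. The exclusion of double poles is also the starting point of [FM]. Twisting by a polynomial is a version of the shift homomorphisms of [FT].

## 2. Combinatorics of terrains

Let $\mu_A(x)$ be the number of arrows at $x$ marked by $\rho_A$. Directly from the definition, $\mu_A=\mu_0+\partial A$.

**Lemma 1.** Let $\mathcal T$ be a terrain.

(a) For every state $A$, the pair $(S,\rho_A)$ is a terrain. Its states are the functions $B-A$, where $B$ is a state of $\mathcal T$.

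(b) States are closed under pointwise minimum and maximum. If $A\le B$ are states, one can pass from $A$ to $B$ through states by adding one site at a time.

(c) For $x\in S$ we have $d(x)+\partial A(x)=\mu_A(x)-2$. This equals $1$ if $x$ is addable or removable at $A$, and is at most $0$ otherwise. No site is both addable and removable.

(d) An arrow $y\to x$ is marked if and only if $A(y)<A(x)$ for some state $A$. Hence the set of states determines $\mathcal T$.

(e) Distinct sites addable at the same state are far. If $x$ and then $y$ are added, then either $x\to y$, or they are far and can be added in either order. Three sites added consecutively are distinct and do not form a triangle.

*Proof.* (a) The description of the states is immediate, and it gives (T3). The sum of $\rho_A$ around a triangle does not depend on $A$, which gives (T1). Along a directed cycle for $\rho_A$, the state $-A$ is weakly decreasing, hence constant. Such a cycle would therefore also be a directed cycle for $\rho$.

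(b) The inequalities $A(x)\le A(y)\le A(x)+1$ are preserved by minimum and maximum. For the second claim, (a) lets us assume $A=0\neq B$. Among the sites where $B$ is largest, choose a $\prec$-maximal one, $x$. Then $B-x\ge0$ is a state, and we conclude by induction.

(c) A site $x\in S$ is addable exactly when its incoming arrows are marked by $\rho_A$ and its outgoing arrows are not. It is removable in the opposite situation. By (T1), two consecutive arrows at $x$ are never both marked. Thus $\mu_A(x)\le3$, with equality exactly in these two situations. Equality occurs for some $A$ by (T3) and (b). Hence $d(x)=\mu_0(x)-2$.

(d) If $A(y)<A(x)$, the arrow is marked. Conversely, a marked arrow has an endpoint in $S$. Adding this endpoint at some state changes $\rho_A$ on the arrow. So $\rho_A(y\to x)=0$ for some $A$, and then $A(y)<A(x)$.

(e) In the orientation given by $\rho_A$, an addable site is a source, and adding it makes it a sink. Two sources cannot be adjacent. A site cannot be added again until all six neighbours have been added. Consecutive far additions can be interchanged, since they affect disjoint sets of arrows.

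Suppose $x$ and then $y$ are added, with $y\to x$. In a triangle $y\to x\to u\to y$, both $x\to u$ and $u\to y$ are marked at the intermediate state. This contradicts (T1).

Finally, suppose $x\to y\to w$ form a triangle and are added consecutively, starting at $A$. Then $w\to x$ is marked at $A$. In the other triangle $x\to u\to w\to x$, the arrow $u\to w$ is therefore unmarked. It is still unmarked at $A+x+y$, so $w$ is not addable. ∎

Call $D\subset S$ *down-closed* if $y\prec x\in D$ implies $y\in D$. Under (G1) and (G2), the down-closure of a finite subset of $S$ is a finite subset of $S$, by König's lemma. Its indicator function is a state. So (G1) and (G2) imply (T2) and (T3).

An *input arc* of $\operatorname{hex}(x)$ is a run of $1$, $3$ or $5$ consecutive sites that begins and ends with an input. For any site $x$, put $N(x)=\{y:y\prec x\}$. Let $\alpha(x)$ be the number of components of $N(x)\subset\operatorname{hex}(x)$ that are input arcs.

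**Lemma 2.** In a grounded terrain all states are nonnegative, and
$$d=\mathbf 1_S-\alpha.\tag{3}$$
Moreover:

(a) If $x\in S$, every component of $N(x)$ is an input arc.

(b) If $x\notin S$, let $N'$ be the union of the components of $N(x)$ that are input arcs, and let $D$ be its down-closure. Then $D\cap\operatorname{hex}(x)=N'$.

*Proof.* If $\min(A,0)\ne0$, Lemma 1(b) gives a site removable at $0$. This contradicts (G3).

For any $x$, let $y\in N(x)$ be an output and $u$ an adjacent input. The arrow $x\to y$ is marked, so $y\to u$ and $u\to x$ are not. In particular $y\prec u$.

Let $x\in S$. Then also $u\prec x$. Together with (G3), this proves (a). It follows that $\mu_0(x)=3-\alpha(x)$, which gives (3) on $S$.

Let $x\notin S$. For adjacent $y,u\in N(x)$ as above, every state satisfies $0\le A(u)\le A(y)$. Also $A\le1$ on $\operatorname{hex}(x)$. In an input arc, all inputs but one can be matched with distinct adjacent outputs of the arc. In any other component, all inputs can be so matched. Hence
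$$\partial A(x)\le\alpha(x).\tag{4}$$

We claim that every output $y=q_ix\in D$ lies in $N'$. There is an increasing path from $y$ to an input $u\in N'$, and by (G1) every such path stays in $S$. A step against a marked arrow can be replaced by the other two sides of a triangle. So we may assume that the path follows unmarked arrows.

Two consecutive steps $w\to q_jw\to q_jq_kw$ with $j\ne k$ can be interchanged. Indeed, the third side of their triangle is marked, so $w\to q_kw\to q_jq_kw$ are unmarked.

If the path used both directions other than $i$, we could take those two steps first and reach $x\notin S$. Therefore $u=q_i^{1+a}q_j^bx$ for some $j\ne i$ and $a,b\ge0$. The only input of this form is $q_jy$. Thus $y$ is adjacent to $u$, and the claim follows.

So $\partial\mathbf 1_D(x)$ equals $\alpha(x)$ plus the number of inputs in $D\setminus N'$. Now (4) gives both (b) and (3). ∎

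## 3. Construction and extension

For a rational function $\psi$, put
$$\psi_A(z)=\psi(z)\prod_xg(z,x)^{A(x)}.$$
If $\nu(x)$ is the order of the pole of $\psi$ at $x$, counted negatively for a zero, then $\psi_A$ has pole orders $\nu+\partial A$.

Multiplying the eigenvalues of $\psi^\pm$ by $g(z,x)$ amounts to adding $x^\ell$ to the eigenvalue of each $h_\ell$. The power sums $\sum_xA(x)x^\ell$ determine $A$, so the $\psi_A$ are distinct.

Suppose $\psi$ is regular at $0$ and has only simple poles in $K^\times$. By partial fractions, its expansion at $\infty$ minus its expansion at $0$ is
$$\sum_x r_\psi(x)\,\delta(x/z),\qquad r_\psi(x)=\operatorname{Res}_{z=x}\psi(z)\frac{dz}z.\tag{5}$$

**Lemma 3.** Suppose $h_1$ is diagonalizable on a $U_s$-module. Then
$$e(z)=\sum_x\delta(x/z)E_x,\qquad f(z)=\sum_x\delta(x/z)F_x,$$
with sums that are finite on each vector. We have $[h_\ell,E_x]=x^\ell E_x$, $[h_\ell,F_x]=-x^\ell F_x$ and
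$$G(x,y)E_xE_y=-G(y,x)E_yE_x,\qquad E_x^2=F_x^2=0.\tag{6}$$
On a weight vector $v$, the currents $\psi^\pm$ act by the expansions of one rational function $\psi$, which we call its weight. This function has degree $s$, is regular and nonzero at $0$, and has **only simple poles** in $K^\times$. Moreover,
$$[E_x,F_y]v=\delta_{xy}\,r_\psi(x)\,v.\tag{7}$$
The statements about $E_x$ alone also hold for $\mathcal E^+$-modules.

*Proof.* Let $h_1v=\gamma v$, and let $w_{x,n}$ be the component of $e_nv$ with eigenvalue $\gamma+x$. By (R1), $w_{x,n+1}=xw_{x,n}$ for all $n\in\mathbb Z$. So $w_{0,n}=0$, and $w_{x,n}=x^nw_{x,0}$ for $x\ne0$. Put $E_xv=w_{x,0}$, and treat $f$ likewise.

For a weight vector $v$, the series $(\psi^+-\psi^-)v=[e(z),f_0]v$ is a finite combination of delta functions. It is therefore killed by a squarefree polynomial $Q(z)$. The eigenvalues of $Q\psi^+$ and $Q\psi^-$ agree, so both are the same polynomial. This proves the claims about $\psi$.

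The remaining identities follow from (R1), (R2), (R4) and (5) by comparing coefficients of delta functions. ∎

An *exchange system* on a terrain is a family of nonzero scalars $c(A,x)$, for $x$ addable at $A$, such that
$$c(A,y)\,c(A+y,x)=g(x,y)\,c(A,x)\,c(A+x,y)\tag{8}$$
whenever $x\ne y$ are addable at $A$. The products in (1) form an exchange system, because $g(x,y)=\omega(x,y)/\omega(y,x)$.

**Lemma 4.** On a terrain of finite type, any exchange system defines operators $E_xv_A=c(A,x)v_{A+x}$ for which $e(z)=\sum_x\delta(x/z)E_x$ satisfies (R2) and (R3). Any two exchange systems differ by a rescaling of the basis.

*Proof.* Each state has finitely many addable sites by Lemma 1(c). Relation (R2) is equivalent to the first identity in (6). For far sites this is (8). For equal or adjacent sites both sides vanish, by Lemma 1(e) and $G(q_iy,y)=0$.

For (R3), fix states $A,B$ that differ by three consecutive additions. The three sites are distinct and do not form a triangle. In every allowed order, adjacent sites occur in the order of their arrow. For consecutive sites this is Lemma 1(e). If the first and third are adjacent, the middle one is far from one of them, and an interchange makes them consecutive. Conversely, all orders compatible with the arrows are related by interchanges of consecutive far sites, so all are allowed.

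Now $\omega(x,y)=0$ exactly when $x\to y$. Hence, for all six orderings, the coefficient of $v_B$ in $E_{x_1}E_{x_2}E_{x_3}v_A$ is a fixed constant times $\prod_{a<b}\omega(x_a,x_b)$. Thus (R3) reduces to
$$\operatorname{Sym}_{x_1,x_2,x_3}\left[\Big(\frac{x_2}{x_3}-\frac{x_3}{x_2}-\frac{x_1}{x_2}+\frac{x_2}{x_1}\Big)\prod_{a<b}\omega(x_a,x_b)\right]=0.$$
This is the standard rational function identity expressing the cubic relation in the shuffle algebra; see [S, N].

For uniqueness, let $A\le B$, and multiply the ratios of the two systems along a chain of additions from $A$ to $B$. The result $R(A,B)$ does not depend on the chain. This follows by induction from (8): if two chains end with different sites $x,y$, then $B-x-y=\min(B-x,B-y)$ is a state above $A$. The required scale factor for $v_A$ is $R(B,A)/R(B,0)$, for any state $B\le\min(A,0)$. ∎

**Lemma 5.** Let $\mathcal T$ have finite type. Suppose an $\mathcal E^+$-module has a basis $u_A$, indexed by the states, that diagonalizes the $h_\ell$. Suppose that, for a constant $\gamma$,
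$$h_1u_A=\Big(\gamma+\sum_xA(x)x\Big)u_A,\qquad e_0u_A=\sum_{x\text{ addable}}c(A,x)u_{A+x},$$
with all $c(A,x)\ne0$. Then, after rescaling the basis and adding constants to the $h_\ell$, the module is $M_{\mathcal T}$.

*Proof.* By Lemma 3, $E_xu_A=c(A,x)u_{A+x}$ and $c$ is an exchange system. The relation $[h_\ell,E_x]=x^\ell E_x$ and Lemma 1(b) determine $h_\ell$ up to a constant. Apply Lemma 4. ∎

For a polynomial $p$ with $p(0)\ne0$, replacing $f,\psi^\pm$ by $pf,p\psi^\pm$ turns a $U_s$-module $L$ into a $U_{s+\deg p}$-module $L^p$. This *twist* keeps the $e_n$ and changes the $h_\ell$ by constants.

**Proof of Theorem A.** The formulas (1) satisfy (R1). With Lemma 4, this proves the first assertion.

*Existence.* Take $\psi=\psi_{\mathcal T}$ and write $r_A=r_{\psi_A}$. By Lemma 1(c) and the definition of $d$, the poles of $\psi_A$ in $K^\times$ are simple, and they are exactly the addable and removable sites. With $c$ as in (1), let $\psi^\pm$ act on $v_A$ by $\psi_A$, and set
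$$F_xv_{A+x}=c'(A,x)v_A,\qquad c'(A,x)=-\frac{r_A(x)}{c(A,x)}.\tag{9}$$
Set $F_xv_B=0$ if $x$ is not removable at $B$.

For far sites, $r_{A+y}(x)=g(x,y)r_A(x)$. Since $g(x,y)g(y,x)=1$, it follows that $c'$ is an exchange system. Transposing Lemma 4 gives the quadratic and cubic relations for $f$. Relation (R1) is clear.

Since $g(x,x)=-1$, we have $r_{A+x}(x)=-r_A(x)$. Hence $[E_x,F_x]v_A=r_A(x)v_A$ for every $A$ and $x$.

For $x\ne y$, both terms of $[E_x,F_y]v_B$ vanish unless $B+x-y$ is a state. In that case $A=B-y$ and $B+x$ are states by Lemma 1(b), and (8) gives
$$c(A+y,x)\,c'(A+x,y)=c'(A,y)\,c(A,x).$$
So $[E_x,F_y]=0$, and (5) gives (R4). This constructs $M(\mathcal T,1)$. Put $M(\mathcal T,p)=M(\mathcal T,1)^p$.

*There are no other extensions.* In any extension the $v_A$ are weight vectors, since the $h_\ell$ have simple joint spectrum. If $v_0$ has weight $\psi$, then $v_A$ has weight $\psi_A$. By Lemma 3, $F_xv_A$ is a multiple of $v_{A-x}$, and is zero if $A-x$ is not a state.

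By (7), the poles of $\psi_A$ lie in $S$, and they are simple. So $\nu+\partial A\le\mathbf 1_S$ for all states $A$; that is, $\nu\le d$. Hence $\psi=p\psi_{\mathcal T}$ for a polynomial $p$ of degree $s-\sigma(\mathcal T)$ with $p(0)\ne0$. An addable site is not removable, so (7) forces (9). Thus $p$ determines the extension.

*Irreducibility.* Every submodule is spanned by some of the $v_A$. If $p$ has no zero in $S$, all $c$ and $c'$ are nonzero, and Lemma 1(b) gives irreducibility. If $p(x)=0$ for some $x\in S$, then $F_x=0$. For a suitable $k$, the $v_A$ with $A(x)\ge k$ then span a proper nonzero submodule. ∎

## 4. Classification of lowest weight modules

We prove the existence assertion of Theorem B(2).

Consider a lowest weight module with $h_1$ diagonalizable, whose generator $v$ has weight $\psi$. It is spanned by the vectors $E_{x_1}\cdots E_{x_k}v$. So it is a sum of weight spaces, and the space of weight $\psi$ is $Kv$. It therefore has a unique irreducible quotient. This quotient depends only on $\psi$: given two such modules, apply the same observation to the submodule of their direct sum generated by $(v,v')$.

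Now let $L$ be irreducible, with lowest weight $\psi$ and pole orders $\nu$. Call a grounded terrain *adapted* if $d=\nu$ on $S$. We denote a terrain by its set $S$, and build the required one site by site.

**Step 1. If $S$ is finite and adapted, then $\nu+\partial\mathbf 1_S\le1$ everywhere.**

The function $\psi/\psi_S$ has no zero or pole in $S\cup\{0\}$. Write it as $p'/p$ in lowest terms. Then $M(S,p')$ is irreducible with lowest weight $p\psi$. It is therefore a quotient of the submodule of $L^p$ generated by $v$. Since $\mathbf 1_S$ is a state, $\psi_{\mathbf 1_S}$ is a weight of $L$. Its poles are simple by Lemma 3.

**Step 2. Attaching a site.**

Let $S$ be finite and adapted. Call $x\notin S$ *attachable* if all components of $S\cap\operatorname{hex}(x)$ are input arcs and $\nu(x)+\partial\mathbf 1_S(x)=1$. Attach $x$ by keeping the old marks and marking the arrows $u\to x$ with $u\notin S$.

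The result is again an adapted grounded terrain. To check (T1), consider a triangle $x\to y\to u\to x$. If $u\in S$, the triangle already had one mark and receives none. If $u\notin S$, the arc condition gives $y\notin S$, so the triangle had no mark and receives one.

The orientation at the old sites is unchanged, and $N(x)=S\cap\operatorname{hex}(x)$ is not the whole hexagon. So (G1)–(G3) hold. By (3), $d(x)=1-\partial\mathbf 1_S(x)=\nu(x)$.

**Step 3. Restricting.**

Let $D\subset S$ be down-closed, and keep only the marks on arrows meeting $D$. This gives an adapted grounded terrain. Indeed, (G1)–(G3) and the sets $N(x)$ for $x\in D$ are inherited. A triangle with at least two vertices in $D$ keeps its mark. In a triangle with exactly one vertex in $D$, the mark is on the arrow entering that vertex, so it too is kept.

Suppose $D$ and $D\sqcup\{y\}$ are both finite and down-closed. Then $D\cap\operatorname{hex}(y)=N(y)$. By Lemma 2(a) and (3), $y$ is attachable to $D$. So a finite adapted $S$ is obtained from any down-closed subset by successive attachments.

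**Step 4. Attachability persists.**

Suppose $x\ne y$ are both attachable to $S$. If $x\to y$, then $\nu(y)+\partial\mathbf 1_{S\cup\{x\}}(y)=2$, contradicting Step 1. By symmetry, $x$ and $y$ are far. Hence each remains attachable after the other is attached.

Together with Step 3, this shows that a site $x\notin S$ attachable to a down-closed subset of $S$ is attachable to $S$.

**Step 5. Conclusion.**

Start with $S_0=\varnothing$. Obtain $S_{k+1}$ by attaching all sites attachable to $S_k$. There are finitely many, since each is a pole of $\psi$ or a neighbour of $S_k$. Each $S_k$ is down-closed in the later ones, so $S=\bigcup_kS_k$ is an adapted grounded terrain.

Suppose $x\notin S$ and $\nu(x)>d(x)=-\alpha(x)$. Take the finite set $D$ of Lemma 2(b). Then
$$\nu(x)+\partial\mathbf 1_D(x)=\nu(x)+\alpha(x)\ge1,$$
and equality holds by Step 1. So $x$ is attachable to $D$. Choosing $k$ with $D\subset S_k$, Step 4 gives $x\in S_{k+1}$, a contradiction.

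Thus $\nu=d$ on $S$ and $\nu\le d\le0$ outside $S$. So $S$ has finite type, and $\psi=p\psi_S$ for a polynomial $p$ with no zero in $S\cup\{0\}$. The modules $L$ and $M(S,p)$ are irreducible with the same lowest weight, hence isomorphic. ∎

## 5. Classification of all thin modules

Let $L$ be irreducible and thin, and fix a weight $\psi$. Every weight is $\psi_A$ for a unique $A$. Let $\mathcal W$ be the set of these $A$, and choose weight vectors $v_A$.

Call $(A,A+x)$ a *link* if both $E_xv_A$ and $F_xv_{A+x}$ are nonzero. By (6) and (7),
$$E_xF_xE_xv_A=-r_A(x)E_xv_A,$$
and there is a similar identity for $F_xE_xF_x$. So if either of the two vectors is nonzero, the pair is a link exactly when $\psi_A$ has a pole at $x$. By (7), every pole $x$ of $\psi_A$ gives a link from $A$ to $A+x$ or to $A-x$.

**Diamond property.** Let $(A,A+x)$ and $(A,A+y)$ be links, with $x\ne y$. Then $x,y$ are far, since otherwise $\psi_{A+x}$ or $\psi_{A+y}$ would have a double pole. Also $F_xE_yv_{A+x}=E_yF_xv_{A+x}\ne0$. Hence $(A+x,A+x+y)$ is a link, and likewise so is $(A+y,A+x+y)$. The same argument applies to two downward links.

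**Every nonzero step is a link.** We first prove the following claim. If a word in the $E$'s takes $v_B$ to a nonzero multiple of $v_C$, and a word in the $F$'s takes $v_C$ to a nonzero multiple of $v_B$, then all steps of the $E$-word are links.

Use induction on the length. Let $F_y$ be the first factor applied to $v_C$. Write the $E$-word as $w'E_yw''$, with no $E_y$ in $w'$. Then
$$0\ne F_yw'E_yw''v_B=w'F_yE_yw''v_B.$$
So this $E_y$-step is a link, and $w'w''v_B\neq0$. By induction, applied to $B$ and $C-y$, all steps of $w'w''$ are links. The diamond property translates the steps of $w'$ by $y$. This proves the claim.

Now suppose $E_xv_A\ne0$. By irreducibility and (7), some $F$-word followed by an $E$-word takes $v_{A+x}$ to a nonzero multiple of $v_A$. Append $E_x$ and apply the claim with $C=A+x$. It shows that $(A,A+x)$ is a link. The argument for a nonzero $F$-step is symmetric.

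**Reduction to lowest weight.** It follows that $\mathcal W$ is connected by links. Let $\mathcal F\subset\mathcal W$ be finite and contain $0$. By the two diamond properties, there are $B,C\in\mathcal W$ such that every element of $\mathcal F$ lies on an ascending path of links from $B$ to $C$.

Put $Z=\operatorname{supp}(C-B)$. As long as $F_xv_B\ne0$ for some $x\in Z$, replace $B$ by $B-x$. This does not change $Z$, and the process stops. Indeed, $\psi_B/\psi_C$ equals $1$ at $\infty$, has its zeros and poles among the neighbours of $Z$, and has bounded pole orders because $\psi_B$ has simple poles. Only finitely many such functions exist.

Let $p$ be the product of the $z-x$ over all $x$ with $F_xv_B\ne0$. In $L^p$, the vector $v_B$ generates a lowest weight module. Section 4 describes its irreducible quotient by a terrain. Since $p$ has no zero in $Z$, each $v_A$ with $A\in\mathcal F$ can be lowered back to $v_B$ in $L^p$. It therefore survives in the quotient.

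Passing to an equivalent terrain, we obtain a terrain $\mathcal T_{\mathcal F}$ with
$$\mathcal F\subset\{\text{states of }\mathcal T_{\mathcal F}\}\subset\mathcal W,$$
in which every addition of a site is a link of $L$.

**Gluing.** Let $S$ be the union of the supports of the elements of $\mathcal W$. Mark $y\to x$ if $A(y)<A(x)$ for some $A\in\mathcal W$. By (T3) and Lemma 1(d), these data agree with $\mathcal T_{\mathcal F}$ on any given finite set of sites and arrows, once $\mathcal F$ is large. They therefore define a terrain $\mathcal T$, and every element of $\mathcal W$ is a state of it.

Addability and removability are local conditions. So if $A\in\mathcal W$ and $A\pm x$ is a state of $\mathcal T$, then $A\pm x$ lies in $\mathcal W$ and is linked to $A$. By Lemma 1(b), $\mathcal W$ is the set of all states.

The poles of $\psi_A$ are now exactly the addable and removable sites. Hence $\nu=d$ on $S$ and $\nu\le d\le0$ elsewhere, so $\mathcal T$ has finite type. Lemma 5 and Theorem A show that $L\cong M(\mathcal T,p')$ for a polynomial $p'$.

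**Uniqueness.** Replacing $\rho$ by $\rho_A$ replaces $\psi_{\mathcal T}$ by $(\psi_{\mathcal T})_A$. By Lemma 5 and Theorem A, equivalent terrains with the same polynomial give isomorphic modules.

Conversely, given an isomorphism, pass to an equivalent terrain so that it matches the lines $Kv_0$. The weights then determine the set of states. By Lemma 1(d) they determine $\mathcal T$, and hence the polynomial.

Finally, an equivalence class contains at most one grounded terrain, because $0$ is the least state of a grounded terrain. This completes the proof of Theorem B. ∎

## 6. The Murnaghan-type modules

Give $\mathbb Z^3$ the product order. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be its standard basis, and put $\epsilon=(1,1,1)$. A point $(a,b,c)$ lies *over* the site $q_1^aq_2^bq_3^c$. A subset $C$ is *convex* if $P\le Q\le R$ and $P,R\in C$ imply $Q\in C$. The following lemma connects terrains with subcrystals as in [GLY, NW].

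**Lemma 6.** Let $C\subset\mathbb Z_{\ge0}^3$ be convex. Assume that whenever the six points strictly between $P$ and $P+\epsilon$ lie in $C$, we have $P\in C\iff P+\epsilon\in C$.

Let $S$ be the set of sites under $C$, and let $P_x$ be the lowest point of $C$ over $x$. For adjacent sites $x,y$ with $y\in S$, put $y\prec x$ if $x\notin S$ or $P_y<P_x$.

This defines a grounded terrain. Counting the points over each site gives a bijection $I\mapsto A_I$ from the finite order ideals of $C$ to its states.

*Proof.* The points over a triangle form a chain that cycles along its arrows. The set $C$ meets this chain in an interval. If the interval starts over $x$, the arrow entering $x$ is the only marked one. This proves (T1).

Conditions (G1) and (G2) are clear. If (G3) failed at $x$, convexity would put the six points between $P_x-\epsilon$ and $P_x$ in $C$. Then $P_x-\epsilon\in C$, a contradiction.

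The points over an edge meeting $S$ form an alternating chain, which we start at its first point in $C$. An ideal meets this chain in an initial segment. Hence $A_I$ is a state, and it determines $I$.

For surjectivity, by Lemmas 1(b) and 2 it suffices to treat a state $A_I+x$. Put $P=P_x+A_I(x)\epsilon$. The state inequalities say that $I\cup\{P\}$ meets each of the six chains at $x$ in an initial segment. If $A_I(x)>0$, then $P-\epsilon$ and the six intermediate points lie in $I$, so $P\in C$. If $A_I(x)=0$, then $P=P_x\in C$. In both cases, every $P-\epsilon_i$ that lies in $C$ lies in $I$. By convexity, $I\cup\{P\}$ is an ideal. ∎

**Proof of Theorem C.** Put $k_j=\lambda'_{j+1}$ for $j\ge0$. The diagram $\lambda^{(\infty)}=(\infty,\lambda)$ consists of the cells $(i,j)$ with $j\ge0$ and $0\le i\le k_j$.

Let $\Omega(\lambda)$ be the set of its finitely supported fillings by nonnegative integers that decrease weakly along rows and strictly down columns. We use two results of [BW1, BW2].

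1. The $\mathfrak P_T$, for $T\in\Omega(\lambda)$, form a basis of $\widetilde W_\lambda$. The operator $\Delta$ acts on them with the distinct eigenvalues $\sum_{(i,j)}(q^{T(i,j)}-1)t^{j-i}$.
2. Multiplication by $p_1[X]$ sends $\mathfrak P_T$ to a combination of the $\mathfrak P_{T'}$, where $T'\in\Omega(\lambda)$ is obtained by raising one entry by $1$. All these coefficients are nonzero.

Normalize the generators so that $h_1=\Delta/(q-1)$ and $e_0$ is multiplication by $p_1[X]$. The parameters are indeed $q,t,(qt)^{-1}$. On the vacuum of $\widetilde W_\varnothing$, both $E_qE_1$ and $E_tE_1$ are nonzero while $E_q$ and $E_t$ vanish, so (6) gives $G(q,1)=G(t,1)=0$.

*The terrain.* Let
$$C_\lambda=\{(m,j,i)\in\mathbb Z_{\ge0}^3:\ i\le k_j\le m\}.$$
This set is convex because $k_j$ is weakly decreasing. If it contains $P+\epsilon_1$ and $P+\epsilon_3$, it contains $P$. If it contains $P+\epsilon_2+\epsilon_3$, it contains $P+\epsilon$. So Lemma 6 gives a grounded terrain $\mathcal T_\lambda$.

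A finitely supported filling $T$ lies in $\Omega(\lambda)$ exactly when $T(i,j)+i$ is at least $k_j$ and weakly decreasing in both variables. Hence
$$T\longmapsto\{(m,j,i)\in C_\lambda:\ m<T(i,j)+i\}$$
is a bijection onto the finite ideals of $C_\lambda$.

Raising $T(i,j)$ adds a point over $x=q^{T(i,j)}t^{j-i}$, and increases the eigenvalue of $h_1$ by $x$. All $h_\ell$ are diagonal, since they commute with $\Delta$. So Lemma 5 identifies $\widetilde W_\lambda$ with $M_{\mathcal T_\lambda}$, once we have computed $d$ and seen that it has finite support. We use (3).

*Sites in $S$.* Let $P=P_x=(m,j,i)$. The set $N(x)$ lies under the points of $C_\lambda$ strictly between $P-\epsilon$ and $P$.

Suppose $i>0$. Then $P-\epsilon_3\in C_\lambda$. For $a=1,2$, the point $P-\epsilon_a$ lies in $C_\lambda$ exactly when $P-\epsilon_a-\epsilon_3$ does. Also $P-\epsilon_1-\epsilon_2\notin C_\lambda$, since $P-\epsilon\notin C_\lambda$. So $N(x)$ is a single arc and $d(x)=0$.

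Every point of $C_\lambda$ with $i=0$ is lowest over its site. For such a point, only $P-\epsilon_1$, $P-\epsilon_1-\epsilon_2$ and $P-\epsilon_2$ can occur. The set $N(x)$ is empty exactly when $m=k_j$ and $j\in J\cup\{0\}$. It has two components exactly when $m=k_{j-1}$ and $j\in J$. These cases give the denominator and the last product in (2).

*Sites outside $S$.* Write $(a,b)$ for $q^at^b$. Then $S=\{(a,b):a\ge l_b\}$, where $l_b$ is the least leg length $k_j-i$ of a cell of content $j-i=b$. We set $l_b=\infty$ if there is no such cell.

The minimum is attained on the rim of the diagram. The rim starts at a cell of leg length $0$. A step up along the rim increases the leg length by $1$, and a step right resets it to $0$. Hence
$$l_{b+1}\in\{0,\ l_b+1\}\quad\text{whenever }l_{b+1}<\infty.\tag{10}$$
Moreover, $l_{b+1}=0<l_b$ exactly when $b+1=j-k_j$ for some $j\in J\cup\{0\}$.

Let $x=(a,b)$ with $a<l_b$. Its hexagon, starting with an input, is
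$$(a-1,b),\ (a-1,b-1),\ (a,b-1),\ (a+1,b),\ (a+1,b+1),\ (a,b+1).$$
The first site is not in $S$. Consider a component of $N(x)$ that is an input arc.

If it begins at $(a,b-1)$, then $l_{b-1}=a\ge0$, and (10) gives $l_b=a+1$. The arc then continues and must end at $(a+1,b+1)$. This forces $l_{b+1}=l_b>0$, contradicting (10).

So the only possible arc is $\{(a+1,b+1)\}$. It is a component exactly when $l_{b+1}=a+1<l_b$. By (10), this means $a=-1$ and $b=j-k_j-1$ with $j\in J\cup\{0\}$. These sites give the remaining factors of (2).

Thus $\sigma(\mathcal T_\lambda)=|J|$, and the assertions about extensions follow from Theorem A. ∎

The argument uses only the prescribed actions of $P_{1,0}$ and $P_{0,1}$. It therefore also applies to the smaller version of $\mathcal E^+$ used in [BW1].

**Relation to MacMahon modules.** At generic level, the MacMahon module of [FJMM] with the appropriate asymptotic diagram along the third axis has a basis indexed by the finite ideals of
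$$C'=\{(m,j,i)\in\mathbb Z_{\ge0}^3:m\ge k_j\}.$$
The $E_x$ add boxes with nonzero coefficients. The set $C_\lambda$ is an ideal of $C'$, and the basis vectors with a box outside $C_\lambda$ span an $\mathcal E^+$-submodule. By Lemma 5, the quotient is $\widetilde W_\lambda$, up to constants in the $h_\ell$. This gives the relation anticipated in [BW1, BW2].

## 7. Penrose staircases

Subsets of $\mathbb Z^3$ as in Lemma 6 do not give all connected grounded terrains, even when $s=0$.

Write $(a,b)$ for $q_1^aq_2^b$, and fix $k\ge2$. Let $S$ be the complement in $\mathbb Z^2$ of the triangle $H=\{0\le b\le a<k\}$. The map $R(a,b)=(k-1-b,\,a-b)$ has order $3$ and preserves arrows. With $Q=\{a\ge k,\ b\ge0\}$, we have
$$S=Q\sqcup RQ\sqcup R^2Q,\qquad RQ=\{a<k,\ b>a\},\qquad R^2Q=\{b<0,\ a\ge b\}.$$

The triangles that meet $Q$ and have all vertices in $Q\cup RQ$ pair up into unit squares. Mark the diagonals of these squares, their images under $R$ and $R^2$, and all arrows from $H$ to $S$. Then (T1) and (G1) hold. For $(a,b)\in Q$,
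$$N(a,b)=\{(a-1,b),\,(a-1,b-1),\,(a,b-1)\}\cap(Q\cup RQ).$$
This gives (G3). A descending path cannot stay in one sector forever. If it enters $Q$ from another sector, it does so in the row $b=0$, remains in that row, and stops. By symmetry, (G2) holds.

On $Q$, the set $N(x)$ is empty only at $(k,0)$, and disconnected only at $(k,k)$. For $x\in H$, the set $N(x)$ is empty or a single run of $2$ or $4$ sites, so $d(x)=0$. By (3) and symmetry,
$$\psi_{\mathcal T}(z)=\frac{(z-q_1^kq_2^k)(z-q_1^{-1})(z-q_1^{k-1}q_2^{-1})}{(z-q_1^k)(z-q_1^{k-1}q_2^k)(z-q_3)}.$$
Thus $M(\mathcal T,1)$ is an irreducible thin module for the unshifted elliptic Hall algebra.

In a terrain from Lemma 6, an unmarked arrow within $S$ raises the coordinate sum of $P_x$ by $1$. Here we can follow $k$ unmarked arrows from $(k,0)$ to $(k,k)$, and then go against one unmarked arrow to $(k-1,k)=R(k,0)$. Three rotated copies of this walk form a closed walk with net rise $3(k-1)\ne0$. So this terrain does not arise from Lemma 6.

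## References

- **[BW1]** M. Bechtloff Weising, *Murnaghan-type representations of the elliptic Hall algebra*, arXiv:2310.10249.
- **[BW2]** M. Bechtloff Weising, *Murnaghan-type representations for the positive elliptic Hall algebra*, SIGMA 22 (2026), 076; arXiv:2405.00756.
- **[FFJMM]** B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Quantum continuous $\mathfrak{gl}_\infty$: semi-infinite construction of representations*, Kyoto J. Math. 51 (2011).
- **[FJMM]** B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Quantum toroidal $\mathfrak{gl}_1$-algebra: plane partitions*, Kyoto J. Math. 52 (2012), 621–659.
- **[FM]** M. Freitas, E. Mukhin, *Thin modules for quantum toroidal $\mathfrak{gl}_n$*, arXiv:2611.41233.
- **[FT]** M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, arXiv:1708.01795.
- **[GGS]** N. González, E. Gorsky, J. Simental, *Calibrated representations of the double Dyck path algebra*, arXiv:2311.17653.
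- **[GLY]** D. Galakhov, W. Li, M. Yamazaki, *Shifted quiver Yangians and representations from BPS crystals*, JHEP 08 (2021), 146.
- **[N]** A. Neguț, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).
- **[NW]** G. Noshita, A. Watanabe, *Shifted quiver quantum toroidal algebra and subcrystal representations*, JHEP 05 (2022), 122.
- **[P]** J. Propp, *Lattice structure for orientations of graphs*, arXiv:math/0209005.
- **[S]** O. Schiffmann, *Drinfeld realization of the elliptic Hall algebra*, J. Algebraic Combin. 35 (2012).
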